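\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:equivalence}}
\newtheorem*{thmB}{Theorem \ref{thm:uniform}}
\newtheorem*{thmC}{Theorem \ref{thm:cohomology}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{c\mathscr{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\Hb}{H^2_{\ell_\infty}}

\newcommand{\THMEquivalence}{%
  The unit and counit of the adjunction $|-|\dashv\sing$ are Lipschitz weak equivalences.
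  The adjunction passes to an adjoint equivalence
  $$h_\infty(\cS)\simeq h_\infty\M,$$
  and the morphisms $B\to C$ in $h_\infty(\cS)$ are the Lipschitz homotopy classes of Lipschitz maps $|B|\to|C|$.}
\newcommand{\THMUniform}{%
  The functor $h_\infty(\cS)\to h_\infty\UU$ induced by uniform realization is bijective on morphisms $B\to C$ whenever $B$ is finite or $C$ is finite-dimensional.
  It is neither full, nor faithful, nor essentially surjective.
  Fullness and faithfulness already fail for $B$ a connected graph and $C$ a countable wedge of finite cubical sets.}
\newcommand{\THMCohomology}{%
  There is no metric space $K$ admitting bijections
  $$h_\infty\M(|B|,K)\cong\Hb(B;\R)$$
  natural in connected sharp cubical sets $B$.
  In particular, no object of $h_\infty(\cS)$ represents $\Hb(-;\R)$ on that class.}

\title{The Lipschitz homotopy category of metric spaces}
\author{Claude}
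\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  This paper shows that the Lipschitz homotopy category of cubical sets, introduced by Krishnan and Ogle, is equivalent to a Lipschitz homotopy category of all metric spaces.
  No hypothesis on dimension or local geometry is needed.
  The comparison with uniform spaces, stated by Krishnan and Ogle to be a full and faithful embedding, turns out to be neither full, nor faithful, nor essentially surjective.
  It is bijective on morphisms with finite source or finite-dimensional target.
  Bounded cohomology in degree two is shown not to be representable on connected sharp cubical sets.
  The main tool is a monodromy argument that lifts Lipschitz cubes through the cells of an arbitrary cubical set, with constants independent of dimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
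Bounded and $\ell_p$ cohomology of a complex depend on its geometry as well as its topology.
A homotopy theory suited to such invariants has to control the distortion of maps and homotopies.
Krishnan and Ogle \cite{KO} proposed two such theories: the \textit{Lipschitz homotopy category} $h_\infty(\cS)$ of cubical sets with connections, whose cubes carry the sup metric, and the \textit{uniform homotopy category} $h_\infty\UU$ of uniform spaces.
Their main comparison \cite[Theorem 3.26, Corollary 3.29]{KO} states that realization embeds the first fully and faithfully in the second.

The classical prototype is an equivalence, because every space is weakly equivalent to the realization of its singular complex \cite{Mi}.
This paper proves the corresponding equivalence in the Lipschitz setting.
Let $\M$ be the category of metric spaces and $1$-Lipschitz maps.
Geometric realization $|-|:\cS\to\M$ has a right adjoint $\sing$, whose $n$-cubes are the $1$-Lipschitz maps from $[0,1]^n$.
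A \textit{Lipschitz weak equivalence} is a map inducing bijections on Lipschitz homotopy classes of maps out of realizations [Definition \ref{defn:we}].
Write $h_\infty\M$ for the resulting localization.

\begin{thmA}\THMEquivalence\end{thmA}

Thus every metric space has a functorial cubical model.
This includes Banach spaces, Carnot groups, and Riemannian manifolds without bounded geometry.

The same statement is false for uniform spaces, and so is the weaker statement in \cite{KO}.
Gluing one facet of an $N$-cube to another can produce an essential loop of length $1/N$ [Example \ref{eg:short}].
A uniformly continuous map may wind around such loops arbitrarily often as $N\to\infty$.
A Lipschitz map may not.

\begin{thmB}\THMUniform\end{thmB}

The equivalence also bears on cohomology.
Krishnan and Ogle represent bounded cohomology on cubical sets that are finite, or connected and Kan \cite[Theorem 4.10]{KO}.
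Their examples rule out an extension to all disconnected cubical sets, or to all cubical sets that are not \textit{sharp} \cite[Examples 4.2, 4.6]{KO}.
Connected sharp cubical sets are the natural remaining class.

\begin{thmC}\THMCohomology\end{thmC}

Short loops are the main difficulty in proving Theorem \ref{thm:equivalence}.
Two ideas in the proof come from Krishnan \cite{Kr} and Krishnan--Ogle \cite{KO}: to factor a map locally through single cubes after collapsing a collar of their boundaries, and to build natural homotopies from lattice operations.
But a map whose image has small diameter need not factor in this way.
We show that a cube with small \textit{Lipschitz constant} does, by continuing coordinates along paths and proving that the result is independent of the path [Proposition \ref{prop:lifts}].

Melikhov \cite{Me} proved an approximation theorem for uniform maps between his infinite-dimensional uniform polyhedra.
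He also found essential loops of arbitrarily small diameter in an ordered simplicial complex with the sup metric, and Example \ref{eg:short} is a cubical instance of that phenomenon.
Kato, Kishimoto and Tsutaya \cite[Appendix A]{KKT} showed that uniform and Lipschitz homotopy classes agree for simplicial complexes with boundedly many simplices at each vertex.
The positive part of Theorem \ref{thm:uniform} needs no local finiteness.

\subsection{Outline}
Section \S\ref{sec:geometry} studies the local geometry of realizations and constructs the lifts.
Section \S\ref{sec:homotopy} defines and compares the homotopy categories.
Section \S\ref{sec:cohomology} treats bounded cohomology.
None of the approximation or comparison theorems of \cite{KO} is used.

\subsection{Conventions}
Write $\I=[0,1]$.
Cubes $\I^n$ carry the sup metric $\|p-q\|$, and products of metric spaces carry the maximum metric.
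Distances may be infinite.
The symbols $\vee,\wedge$ denote coordinatewise maximum and minimum.
Scalars and functions $\I\to\I$ act on every coordinate.
\textit{Uniform} means uniformly continuous.
All references to \cite{KO} are to the arXiv version of September 2021.

\section{Geometry}\label{sec:geometry}
Section \S\ref{subsec:cubical} recalls cubical sets and their realizations.
Section \S\ref{subsec:charts} constructs local coordinates.
Section \S\ref{subsec:lifts} continues those coordinates over Lipschitz cubes.

\subsection{Cubical}\label{subsec:cubical}
\subsubsection{The site}
We identify the site $\square$ of \cite{KO} with its realization.
Its objects are the cubes $\I^n$.
Its morphisms are generated by face inclusions, projections forgetting a coordinate, and connections replacing two adjacent coordinates by their maximum.
A face is identified with a standard cube by listing its free coordinates in order.
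Every $\square$-morphism $\phi$ has the following properties, as one checks on generators.
\begin{enumerate}
  \item[(P1)] It is $1$-Lipschitz and commutes with every monotone function $\I\to\I$ fixing $0$ and $1$.
  \item[(P2)] It restricts to a surjective $\square$-morphism from the smallest face containing a point $q$ onto the smallest face containing $\phi(q)$.
  \item[(P3)] For finitely many points $x_i$ and scalars $t_i\in\I$ with $\max_it_i=1$,
  $$\textstyle\phi\big(\bigvee_i(x_i\wedge t_i)\big)=\bigvee_i(\phi(x_i)\wedge t_i).$$
\end{enumerate}

A \textit{cubical set} is a presheaf on $\square$.
Write $\square/C$ for the category of cubes of a cubical set $C$.
By the Eilenberg--Zilber lemma \cite[Proposition 1.18]{DKLS}, each cube is uniquely of the form $es$, with $e$ a non-degenerate cube and $s$ a surjective $\square$-morphism.
Call $e$ its \textit{core} and $s$ its \textit{core map}.

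\subsubsection{Realizations}
The points of $|C|$ are the symbols $\sigma\at{q}$, for $\sigma\in C_n$ and $q\in\I^n$, subject to $(\sigma\phi)\at{q}=\sigma\at{\phi q}$.
Let $F$ be the smallest face containing $q$, and let $e,s$ be the core and core map of $\sigma|_F$.
By (P2) and the uniqueness of cores, $s(q)$ is an interior point and the pair $(e,s(q))$ depends only on $\sigma\at{q}$.
Call $e\at{s(q)}$ the \textit{normal form} of that point.
In particular, if $e\at{p}$ is a normal form and $e\at{q}=e\at{p}$, then $q=p$.

A \textit{step} of length $\|q-q'\|$ joins $\sigma\at{q}$ to $\sigma\at{q'}$.
The distance $d$ on $|C|$ is the infimum of the lengths of chains of steps.
It separates points [Lemma \ref{lem:chart}].
A function on $|C|$ is $L$-Lipschitz exactly when its composite with each cube is.
Hence $|-|:\cS\to\M$ is left adjoint to the functor defined by
$$(\sing X)_n=\M(\I^n,X).$$
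Write $\kappa_X:|\sing X|\to X$ for the counit, $\kappa_X(\sigma\at{q})=\sigma(q)$.

\begin{eg}\label{eg:short}
  For $N\geqslant2$, let $R_N$ be the quotient of the representable $N$-cube identifying two facets by the rule
  $$(0,x_1,\ldots,x_{N-1})\sim(x_1,\ldots,x_{N-1},1).$$
  Let $R$ be the wedge of all the $R_N$ at the vertex $o=(0,\ldots,0)$.
  The sum of the coordinates is well defined modulo $1$ on $|R_N|$.
  Extended by zero over the other summands, it is an $N$-Lipschitz map $S_N:|R|\to\R/\Z$.
  The path
  $$\ell_N(t)=\Big(\frac{t}{N},\frac{t+1}{N},\ldots,\frac{t+N-1}{N}\Big),\qquad t\in\I,$$
  closes up in $|R_N|$.
  Extend it periodically to $\ell_N:\R\to|R|$.
  Then $\ell_N$ is $1/N$-Lipschitz, its image has diameter at most $1/N$, and $S_N\ell_N(t)=t+S_N\ell_N(0)$.
\end{eg}

\subsubsection{Subdivisions}
A $\square$-morphism carries each cell of the grid of mesh $1/k$ onto another such cell, by a rescaled $\square$-morphism.
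Cutting all cubes of $B$ along this grid, with edges directed upwards, therefore defines a cubical set $\sd_kB$.
Its realization is $|B|$ with distances multiplied by $k$.

For $\frac1{2k}<\alpha\leqslant\frac1k$, let $V_\alpha(q)$ be the set of grid vertices at distance less than $\alpha$ from $q\in\I^n$.
In one variable, $V_\alpha(q)$ is a non-empty interval of grid points whose endpoints are monotone in $q$, and $V_\alpha(q)=\{q\}$ for $q=0,1$.
It follows for generators, and hence for all $\square$-morphisms $\phi$, that
\begin{equation}\label{eqn:grid}
  \phi(V_\alpha(q))=V_\alpha(\phi q).
\end{equation}

\begin{lem}\label{lem:equicontinuity}
  Let $f$ be a function from $|B|$ to a metric space whose composites with all cubes have a common non-decreasing modulus of continuity $\omega$.
  Then $d(fx,fy)\leqslant2\omega(1/k)$ whenever $d(x,y)<\frac1{2k}$.
  In particular, $f$ is uniform.
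\end{lem}
\begin{proof}
  By (\ref{eqn:grid}), the image $V_\alpha(x)\subset|B|$ of $V_\alpha(q)$ depends only on $x=\sigma\at{q}$.
  A step of length $\ell$ from $x$ to $y$ gives $V_\alpha(x)\subset V_{\alpha+\ell}(y)$ as long as $\alpha+\ell\leqslant1/k$.
  A chain of length $\ell<\frac1{2k}$ therefore gives $\varnothing\neq V_{1/k-\ell}(x)\subset V_{1/k}(y)$.
  Thus two steps of length at most $1/k$ join $x$ to $y$.
\end{proof}

\subsection{Charts}\label{subsec:charts}
Fix a cubical set $C$.
By (P1), every monotone function $\I\to\I$ fixing $0$ and $1$ acts on $|C|$.
We use two kinds.
Let $r$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and affine in between.
For $0\leqslant\theta<\frac12$, let $\rho_\theta$ be $0$ on $[0,\theta]$, $1$ on $[1-\theta,1]$, and the identity in between.
Then $\rho_b\rho_a=\rho_b$ for $a\leqslant b$, and $r\rho_\theta=r$ for $\theta\leqslant\frac13$.
The functions $r_t=(1-t)\id+tr$ define a homotopy from $\id_{|C|}$ to $r$ that is $3$-Lipschitz in space and $\frac13$-Lipschitz in time.

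Write $F_\theta(q)$ for the smallest face containing $\rho_\theta q$.
Then
\begin{equation}\label{eqn:faces}
  F_b(q)\subset F_a(q')\quad\text{whenever}\quad\|q-q'\|\leqslant b-a.
\end{equation}
The \textit{depth} of a point with normal form $e\at{p}$ is the minimum of $\frac12$ and all the numbers $p_j,1-p_j$.
It is positive.

\begin{lem}\label{lem:chart}
  Let $z=e\at{p}$ be a normal form of depth greater than $2\delta>0$.
  There is a function $q$ from the open $\delta$-ball about $z$ to the interior of $\I^{\dim e}$ such that $q(z)=p$ and
  \begin{enumerate}
    \item $\rho_\theta y=e\at{q(y)}$ whenever $d(z,y)<\theta\leqslant\delta$;
    \item $\|q(y)-q(y')\|\leqslant d(y,y')$ whenever $d(z,y)+d(y,y')<\delta$.
  \end{enumerate}
  In particular, $d$ separates points.
\end{lem}
\begin{proof}
  Consider a chain $z=y_0,y_1,\ldots$ whose first $i$ steps have total length $d_i<\delta$.
  We construct points $q^0=p,q^1,\ldots$ with
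  $$\|q^{i+1}-q^i\|\leqslant d_{i+1}-d_i,\qquad\rho_\theta y_i=e\at{q^i}\quad(d_i\leqslant\theta\leqslant\delta).$$
  The first condition keeps all coordinates of all $q^i$ in $(\delta,1-\delta)$.

  Suppose $q^i$ is given and the next step joins $y_i=\sigma\at{a}$ to $y_{i+1}=\sigma\at{a'}$.
  Let $F=F_{d_i}(a)$.
  Since $e\at{q^i}$ is the normal form of $\sigma\at{\rho_{d_i}a}$, we have $\sigma|_F=es$ with $s(\rho_{d_i}a)=q^i$.
  The coordinate projection of $a$ to $F$ is $\rho_{d_i}a$.
  Let $a''$ be the coordinate projection of $a'$ to $F$, and put $q^{i+1}=s(a'')$.
  Then $\|q^{i+1}-q^i\|\leqslant\|a'-a\|$.
  For $d_{i+1}\leqslant\theta\leqslant\delta$ we have $\rho_\theta a'=\rho_\theta a''$, so
  $$\rho_\theta y_{i+1}=e\at{s\rho_\theta a''}=e\at{\rho_\theta q^{i+1}}=e\at{q^{i+1}}.$$

  The point $q^i$ is determined by the normal form of $\rho_\delta y_i$, independently of the chain.
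  Call it $q(y_i)$.
  Taking nearly shortest chains from $z$ to $y$ and on to $y'$ gives (1) and (2).
  If $d(z,y)=0$, then $y=\rho_\theta y=e\at{p}=z$ for small $\theta$.
\end{proof}

\begin{defn}
  A \textit{chart} is an open ball of radius $\epsilon\leqslant\frac1{60}$ about a point of depth greater than $10\epsilon$.
  Its \textit{coordinates} $(e,q)$ are given by Lemma \ref{lem:chart} with $\delta=5\epsilon$.
\end{defn}

Charts cover $|C|$.
On a chart, $q$ is $1$-Lipschitz, $e\at{rq(y)}=ry$, and $e\at{\rho_\theta q(y)}=\rho_\theta y$ for all $\theta\geqslant\frac1{12}$.

\begin{lem}\label{lem:transition}
  Let two intersecting charts have radii $\epsilon\geqslant\epsilon'$ and coordinates $(e,q),(e',q')$.
  There are a face $F$ and a surjective $\square$-morphism $s$ with $e'|_F=es$ such that
  $$\rho_\theta q'(y)\in F,\qquad s(\rho_\theta q'(y))=\rho_\theta q(y)$$
  for all $y$ in both charts and all $\frac1{12}\leqslant\theta<\frac12$.
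\end{lem}
\begin{proof}
  Let $z$ and $z'=e'\at{p'}$ be the centers, and let $F=F_{2\epsilon}(p')$.
  Since $d(z,z')<2\epsilon$, the core of $e'|_F$ is $e$ [Lemma \ref{lem:chart}].
  Let $s$ be the core map.
  For $y$ in both charts, $\|q'(y)-p'\|<\epsilon$, so $\rho_{5\epsilon}q'(y)\in F$ by (\ref{eqn:faces}).
  Moreover
  $$e\at{s\rho_{5\epsilon}q'(y)}=e'\at{\rho_{5\epsilon}q'(y)}=\rho_{5\epsilon}y=e\at{q(y)}.$$
  The right side is a normal form, so $s\rho_{5\epsilon}q'(y)=q(y)$.
  Now apply $\rho_\theta$.
\end{proof}

\begin{lem}\label{lem:lebesgue}
  If $C$ is finite-dimensional, then the cover of $|C|$ by charts has a positive Lebesgue number.
\end{lem}
\begin{proof}
  Let $n=\dim C$ and $\epsilon_i=20^{-i}/60$.
  Consider a normal form $y=e\at{p}$.
  The intervals $(\epsilon_i/2,10\epsilon_i]$ for $0\leqslant i\leqslant n$ are disjoint, so one of them contains none of the numbers $\min(p_j,1-p_j)$.
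  For that $i$, the point $z=\rho_{\epsilon_i/2}y$ is within $\epsilon_i/2$ of $y$.
  The coordinates of its normal form are among the unrounded $p_j$, so its depth exceeds $10\epsilon_i$.
  The chart of radius $\epsilon_i$ about $z$ contains the open $\epsilon_n/2$-ball about $y$.
\end{proof}

\subsection{Lifts}\label{subsec:lifts}
In infinite dimensions there is no bound on the number of charts needed to cover a short path.
We pass from chart to chart while raising the rounding threshold $\theta$.
The total rise will depend only on the length of the path.

Let $\frac1{12}\leqslant\theta\leqslant\frac16$ and put $\bar\theta=\frac13-\theta\geqslant\theta$.
For $y\in|C|$, let $e\at{p}$ be the normal form of $\rho_\theta y$.
Define
$$D_\theta(y)=F_{\bar\theta}(p),\qquad u_\theta(y)=rp\in D_\theta(y).$$
Regard $D_\theta(y)$ as an object of $\square/C$ by restricting $e$.
The image of $u_\theta(y)$ in $|C|$ is $ry$.
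Whenever $\sigma\at{\rho_\theta a}=\rho_\theta y$, the core map of $\sigma|_{F_\theta(a)}$ sends $\rho_\theta a$ to $p$.
By (P1) and (P2), it restricts to a surjective morphism
\begin{equation}\label{eqn:pi}
  \pi_\theta^{\sigma,a}:F_{\bar\theta}(a)\to D_\theta(y)\quad\text{in }\square/C,\qquad\pi_\theta^{\sigma,a}(ra)=u_\theta(y).
\end{equation}

\begin{lem}\label{lem:transport}
  Let $\frac1{12}\leqslant\theta\leqslant\theta'\leqslant\frac16$.
  Let $y,y'$ lie in a common chart, with $d(y,y')\leqslant\theta'-\theta$.
  There is a unique morphism $T:D_\theta(y)\to D_{\theta'}(y')$ in $\square/C$, called \emph{transport}, such that
  \begin{equation}\label{eqn:transport}
    T\circ\pi_\theta^{e,q(y)}=\pi_{\theta'}^{e,q(y')}\quad\text{on }F_{\bar\theta}(q(y))
  \end{equation}
  for the coordinates $(e,q)$ of every chart containing $y$ and $y'$.
  A composite of transports between points of one chart is the transport between its endpoints.
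\end{lem}
\begin{proof}
  First fix one chart.
  By (\ref{eqn:faces}),
  $$F_{\bar\theta}(q(y))\subset F_{\bar\theta'}(q(y'))\subset F_{\theta'}(q(y'))\subset F_\theta(q(y)).$$
  Call the last two faces $G'\subset G$, and let $s',s$ be the core maps of $e|_{G'},e|_G$.
  Let $s''$ be the core map of the restriction, to the face $s(G')$, of the core of $e|_G$.
  Uniqueness of cores gives $s'=s''s|_{G'}$.
  Hence $s''$ restricts to a morphism $T$ satisfying (\ref{eqn:transport}) for this chart.
  It is unique because $\pi_\theta^{e,q(y)}$ is surjective.
  The statement about composites follows from uniqueness and the first inclusion above.

  Now take two charts containing $y,y'$, and let $s$ be as in Lemma \ref{lem:transition}.
  By (P2), $s$ maps $F_a(q'(y))$ onto $F_a(q(y))$ for all $a\geqslant\frac1{12}$.
  Uniqueness of cores gives $\pi_\theta^{e',q'(y)}=\pi_\theta^{e,q(y)}s$, and likewise for $y',\theta'$.
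  The morphism $T$ built from $(e,q)$ therefore satisfies (\ref{eqn:transport}) for $(e',q')$.
  So both charts give the same $T$.
\end{proof}

\begin{defn}
  A \textit{lift} of $g:\I^m\to|C|$ is a pair $(\sigma,\lambda)$, with $\sigma\in C_n$ and $\lambda:\I^m\to\I^n$, such that $\sigma\at{\lambda(p)}=rg(p)$ for all $p$.
  It is \textit{short} if $\lambda$ is $1$-Lipschitz.
  Two (short) lifts are \textit{equivalent} if they are connected through (short) lifts by moves
  $$(\sigma\phi,\lambda)\leftrightarrow(\sigma,\phi\lambda),\qquad\phi\text{ a $\square$-morphism}.$$
  A choice of one equivalence class for each $g$ in some family is \textit{natural} if $(\sigma,\lambda\psi)$ lies in the class chosen for $g\psi$ whenever $(\sigma,\lambda)$ lies in the class chosen for $g$ and $\psi$ is a $\square$-morphism.
\end{defn}

\begin{prop}\label{prop:lifts}
  Let $C$ be any cubical set.
  \begin{enumerate}
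    \item The maps $g:\I^m\to|C|$ with image in a chart admit a natural choice of lifts.
    Each class has a representative satisfying $\|\lambda(p)-\lambda(p')\|\leqslant3d(gp,gp')$.
    \item The $\frac1{36}$-Lipschitz maps $g:\I^m\to|C|$ admit a natural choice of short lifts.
  \end{enumerate}
\end{prop}
\begin{proof}
  For (1), take $(e,rqg)$, where $(e,q)$ are the coordinates of a chart containing the image.
  For two charts as in Lemma \ref{lem:transition}, $(e',rq'g)$ is equivalent to $(e'|_F,rq'g)$ and hence to $(e,srq'g)=(e,rqg)$.
  Naturality is immediate.
  We prove (2) in four steps.

  \textit{Walks.}
  By compactness, there is an integer $N\geqslant1$ such that $g$ sends each closed ball of radius $2/N$ into a chart.
  Put
  $$\theta_k=\frac1{12}+\frac{k}{36N},\qquad0\leqslant k\leqslant3N,$$
  so that $\theta_{3N}=\frac16$.
  A \textit{walk} is a sequence $w_0,\ldots,w_k$ in $\I^m$ with $k\leqslant3N$ and $\|w_{i+1}-w_i\|\leqslant1/N$.
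  Since $d(gw_i,gw_{i+1})\leqslant\theta_{i+1}-\theta_i$, a walk determines a composite of transports [Lemma \ref{lem:transport}]
  $$T_w:D_{\theta_0}(gw_0)\to D_{\theta_1}(gw_1)\to\cdots\to D_{\theta_k}(gw_k).$$

  \textit{Independence of the walk.}
  We claim that $T_w$ depends only on $k,w_0,w_k$.
  This is clear for $k\leqslant1$.
  Let $k\geqslant2$, and let $w,w'$ be walks with $k$ steps and the same endpoints.
  Consider the closed balls in $\I^m$ about $w_0,w_{k-1},w'_{k-1}$ of respective radii $(k-2)/N,1/N,1/N$.
  They intersect pairwise.
  They are products of intervals, so they have a common point $x$.
  By induction, we may replace $w,w'$ by walks
  $$w_0,\ldots,x,w_{k-1},w_k\qquad\text{and}\qquad w_0,\ldots,x,w'_{k-1},w_k$$
  whose first $k-2$ steps agree.
  The points $x,w_{k-1},w'_{k-1},w_k$ lie within $2/N$ of $w_k$, so $g$ sends them into one chart.
  The last two transports of either walk therefore compose to the same morphism [Lemma \ref{lem:transport}].
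  This proves the claim.

  \textit{The lifts.}
  For $x\in\I^m$ and $k\in\{2N,3N\}$, define
  $$\lambda_{x,k}:\I^m\to D_{\theta_k}(gx),\qquad\lambda_{x,k}(p)=T_w(u_{\theta_0}(gp)),$$
  where $w$ is any walk from $p$ to $x$ with $k$ steps.
  This is a lift because $T_w$ is a morphism over $C$.
  Suppose $\|p-p'\|\leqslant1/N$.
  Since $k-1\geqslant N$, there are walks $p,p,w_2,\ldots,x$ and $p',p,w_2,\ldots,x$ with $k$ steps.
  Let $(e,q)$ be the coordinates of a chart containing $gp$ and $gp'$.
  By (\ref{eqn:pi}) and (\ref{eqn:transport}), the first transports send $u_{\theta_0}(gp)$ and $u_{\theta_0}(gp')$ to the images of $rq(gp)$ and $rq(gp')$ under the single morphism $\pi_{\theta_1}^{e,q(gp)}$.
  The remaining transports agree.
  All of these morphisms are $1$-Lipschitz, so
  $$\|\lambda_{x,k}(p)-\lambda_{x,k}(p')\|\leqslant3d(gp,gp')\leqslant\|p-p'\|.$$
  Hence the lift is short, by convexity of $\I^m$.

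  \textit{Independence of choices.}
  Appending a fixed sequence of $N$ steps from $x$ to $x'$ shows that $\lambda_{x',3N}$ is $\lambda_{x,2N}$ followed by a morphism of $\square/C$.
  Thus the class of $\lambda_{x,2N}$ is independent of $x$.
  Replacing $N$ by a multiple does not change this lift, because each step can be divided into equal parts whose images lie in one chart.
  Thus the class is independent of $N$.
  Finally, a $\square$-morphism $\psi$ is $1$-Lipschitz.
  So the same $N$ serves for $g\psi$, and $\psi$ sends walks to walks.
  The lift of $g\psi$ based at $x$ is therefore $\lambda_{\psi x,2N}\circ\psi$.
\end{proof}

\section{Homotopy}\label{sec:homotopy}
Sections \S\ref{subsec:lipschitz} and \S\ref{subsec:uniform} define the homotopy categories, and \S\ref{subsec:comparisons} compares them.
As in \cite{KO}, connected components are treated separately.
A map on $|B|$ or $|B|\times\I$ is called \textit{Lipschitz}, or \textit{uniform}, if it is so on each component.

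\subsection{Lipschitz}\label{subsec:lipschitz}
Write $[B,X]_L$ for the set of Lipschitz maps $|B|\to X$ modulo Lipschitz homotopy.

\begin{defn}\label{defn:we}
  A morphism $X\to Y$ in $\M$ is a \textit{Lipschitz weak equivalence} if $[B,X]_L\to[B,Y]_L$ is bijective for all connected, equivalently all, cubical sets $B$.
  A cubical function is a \textit{Lipschitz weak equivalence} if its realization is one.
  The corresponding localizations are $h_\infty\M$ and $h_\infty(\cS)$.
\end{defn}

By the Yoneda lemma, a morphism between realizations is a Lipschitz weak equivalence exactly when it is a Lipschitz homotopy equivalence.

\begin{rem}\label{rem:definition}
  This last condition is the description of Lipschitz weak equivalences given in \cite[Introduction, Corollary 3.27(4)]{KO}.
  The initial definition there uses a mapping complex built from subdivisions.
  That complex needs repair, because its structure map $\gamma^-$ would reverse an edge.
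  We therefore take the geometric description as the definition.
  Proposition \ref{prop:approximation} shows that morphisms are still represented by combinatorial maps on finite subdivisions.
\end{rem}

\begin{lem}\label{lem:homs}
  There are bijections $h_\infty\M(|B|,X)\cong[B,X]_L$ natural in $B$ and $X$.
\end{lem}
\begin{proof}
  Let $k|B|$ denote $|B|$ with each component rescaled by its own factor $k_i\geqslant1$.
  The identity function $\iota:k|B|\to|B|$ is a Lipschitz weak equivalence.
  For a Lipschitz map $f:|B|\to X$ and large $k$, $f\iota$ is $1$-Lipschitz.
  The morphism $(f\iota)\circ\iota^{-1}$ of $h_\infty\M$ is independent of $k$.
  It depends only on the class of $f$, because both end inclusions $k|B|\to k(|B|\times\I)$ are sections of the projection, a Lipschitz weak equivalence.

  We obtain a transformation $[B,-]_L\to h_\infty\M(|B|,-)$ of functors on $h_\infty\M$.
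  It has the left inverse $\zeta\mapsto\zeta_*[\id]$.
  The other composite fixes $\id_{|B|}$, so it is the identity by the Yoneda lemma.
\end{proof}

\subsection{Uniform}\label{subsec:uniform}
The category $\UU$ of \cite{KO} consists of the separated uniform colimits of connected, locally connected metric spaces.
The \textit{uniform realization} of $B$ is the uniform coproduct of the components of $|B|$.
A \textit{uniform weak equivalence} is a uniform map inducing weak homotopy equivalences on the spaces of uniform maps out of all uniform realizations.
The localization is $h_\infty\UU$.

Write $[B,X]_u$ for the set of uniform maps $|B|\to X$ modulo uniform homotopy.
We need only two consequences of the definition.
Uniform homotopy equivalences are uniform weak equivalences, and $[B,-]_u$ sends uniform weak equivalences to bijections.
The first shows that realization induces a functor $h_\infty(\cS)\to h_\infty\UU$.
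Together they give
\begin{equation}\label{eqn:uniform.homs}
  h_\infty\UU(|B|,X)\cong[B,X]_u
\end{equation}
by the proof of Lemma \ref{lem:homs}, without rescaling.

\subsection{Comparisons}\label{subsec:comparisons}
\subsubsection{Cubical approximations}
The \textit{barycentric subdivision} and the \textit{triangulation} of a cubical set are the simplicial sets obtained by replacing each cube with the nerve of, respectively, its poset of non-empty faces and its poset of vertices.
Call a map $|B|\to|C|$ \textit{combinatorial} if it realizes a simplicial function from the barycentric subdivision of $B$ to the triangulation of $C$.

\begin{prop}\label{prop:approximation}
  Let $B$ be connected, let $g:|B|\to|C|$ be a map, and let $k\gg0$.
  \begin{enumerate}
    \item If $g$ is Lipschitz, then it is Lipschitz homotopic to a $2$-Lipschitz combinatorial map on $\sd_kB$.
    \item If $g$ is uniform, and $B$ is finite or $C$ is finite-dimensional, then $g$ is uniformly homotopic to a $2$-Lipschitz combinatorial map on $\sd_kB$.
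    The homotopy is Lipschitz on $|A|\times\I$ for every subcomplex $A\subset B$ such that $g$ is Lipschitz on $|A|$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Replace $B$ by $\sd_kB$.
  In case (1), $g$ is now $\frac1{36}$-Lipschitz.
  In case (2), $g$ now sends each cube into a chart, by compactness of $|B|$ or by Lemma \ref{lem:lebesgue}.
  Either way, the composites $g\beta$ with cubes $\beta\in B_m$ have a natural choice of lifts $(\sigma,\lambda)$ [Proposition \ref{prop:lifts}].

  Let $\chi$ be the indicator function of $(\frac12,1]$.
  For each vertex $v$ of $\I^m$, let $t_v(p)=\min(1,2-2\|p-v\|)$.
  Then $\max_vt_v(p)=1$.
  Define a $2$-Lipschitz map
  $$\bar\lambda(p)=\bigvee_v\big(\chi\lambda(v)\wedge t_v(p)\big).$$
  It is affine on barycentric simplices and sends the barycenter of a face $G$ to $\bigvee_{v\in G}\chi\lambda(v)$, so it is combinatorial.
  By (P1) and (P3), $\overline{\phi\lambda}=\phi\bar\lambda$ for $\square$-morphisms $\phi$.
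  For $0\leqslant a<1$, the set $\{v:t_v(p)>a\}$ is $V_{1-a/2}(p)$ for the grid of mesh $1$.
  So (\ref{eqn:grid}) gives $t_w(\psi p)=\max_{\psi v=w}t_v(p)$ for $\square$-morphisms $\psi$, an empty maximum being $0$.
  Hence $\overline{\lambda\psi}=\bar\lambda\psi$.

  It follows that the three points
  $$\sigma\at{\bar\lambda(p)},\qquad\sigma\at{\lambda(p)\vee(\bar\lambda(p)\wedge t)},\qquad\sigma\at{(\lambda(p)\wedge t)\vee\bar\lambda(p)}$$
  depend only on $\beta\at{p}$ and $t\in\I$.
  The first defines a $2$-Lipschitz combinatorial map $\bar g$.
  The other two define homotopies from $rg$ and from $\bar g$ to a common map.
  Together with $r_tg$, they join $g$ to $\bar g$.
  These homotopies are $1$-Lipschitz in $t$.
  By the estimates on $\lambda$ in Proposition \ref{prop:lifts}, they are Lipschitz on every subcomplex on which $g$ is Lipschitz.
  In case (2), their composites with cubes have a common modulus of continuity independent of $t$, so they are uniform [Lemma \ref{lem:equicontinuity}].
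\end{proof}

\subsubsection{Singular complexes}
For a $1$-Lipschitz map $f:|B|\to X$, write $f^\natural:|B|\to|\sing X|$ for the realization of its adjoint:
$$f^\natural(\beta\at{p})=(f\beta)\at{p}.$$
Then $\kappa_Xf^\natural=f$.
A $1$-Lipschitz homotopy $H$ from $f_0$ to $f_1$ gives a Lipschitz homotopy
\begin{equation}\label{eqn:adjoint.homotopy}
  (\beta\at{p},t)\mapsto\big(H\circ(\beta\times\id_\I)\big)\at{p,t}
\end{equation}
from $f_0^\natural$ to $f_1^\natural$.

\begin{lem}\label{lem:singular}
  Each $\frac1{36}$-Lipschitz map $g:|B|\to|\sing X|$ is Lipschitz homotopic to $(\kappa_Xg)^\natural$.
\end{lem}
\begin{proof}
  Write $\kappa=\kappa_X$.
  The homotopy $r_tg$ is $1$-Lipschitz, since $\frac3{36}+\frac13\leqslant1$.
  It joins $g$ to $rg$, and by (\ref{eqn:adjoint.homotopy}) it joins $(\kappa g)^\natural$ to $(\kappa rg)^\natural$.
  It remains to join $(\kappa rg)^\natural$ to $rg$.

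  For $\beta\in B_m$, take a short lift $(\sigma,\lambda)$ in the class chosen for $g\beta$ [Proposition \ref{prop:lifts}].
  Here $\sigma$ is a $1$-Lipschitz map $\I^n\to X$, and $\kappa rg\beta=\sigma\circ\lambda$.
  Define maps $\Theta_1,\Theta_2:\I^m\times\I^n\times\I\to X$ by
  $$\Theta_1(x,y,t)=\sigma\big(\lambda(x)\vee(y\wedge t)\big),\qquad\Theta_2(x,y,t)=\sigma\big((\lambda(x)\wedge t)\vee y\big).$$
  Both are $1$-Lipschitz, so both are cubes of $\sing X$.
  Put
  $$H_i(\beta\at{p},t)=\Theta_i\at{p,\lambda(p),t}\in|\sing X|.$$
  Recording the lift as a superscript, we have
  $$\Theta_i^{\sigma\phi,\lambda}=\Theta_i^{\sigma,\phi\lambda}\circ(\id\times\phi\times\id),\qquad\Theta_i^{\sigma,\lambda\psi}=\Theta_i^{\sigma,\lambda}\circ(\psi\times\id\times\id)$$
  for $\square$-morphisms $\phi,\psi$, the first identity by (P3).
  The first identity shows that $H_i$ is independent of the representative of the class.
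  The second, with naturality of the lifts, shows that $H_i$ is well defined on $|B|\times\I$.
  It is $1$-Lipschitz on each cube and in $t$, so it is Lipschitz.

  At $t=0$, the cubes $\Theta_1$ and $\Theta_2$ restrict to $\sigma\circ\lambda$ and $\sigma$ composed with projections.
  Therefore
  \begin{align*}
    H_1(\beta\at{p},0)&=(\sigma\circ\lambda)\at{p}=(\kappa rg)^\natural(\beta\at{p}),\\
    H_2(\beta\at{p},0)&=\sigma\at{\lambda(p)}=rg(\beta\at{p}).
  \end{align*}
  At $t=1$, the two cubes restrict to the same cube, so $H_1(-,1)=H_2(-,1)$.
\end{proof}

\subsubsection{Main results}

\begin{thm}\label{thm:equivalence}\THMEquivalence\end{thm}
\begin{proof}
  Let $B$ be connected.
  We show that $\kappa_X$ induces a bijection
  $$[B,|\sing X|]_L\to[B,X]_L.$$
  Replacing $B$ by $\sd_kB$ changes neither set and divides Lipschitz constants by $k$.
  After such a replacement, a given Lipschitz map $f:|B|\to X$ is $1$-Lipschitz and equals $\kappa_Xf^\natural$.
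  This proves surjectivity.

  Let $g_0,g_1:|B|\to|\sing X|$ be Lipschitz, and let $H$ be a Lipschitz homotopy from $\kappa_Xg_0$ to $\kappa_Xg_1$.
  After subdividing, $g_0,g_1$ are $\frac1{36}$-Lipschitz and $H$ is $\frac12$-Lipschitz in space.
  Cutting $\I$ into short intervals and reparametrizing them expresses $H$ as a concatenation of finitely many $1$-Lipschitz homotopies.
  Thus $(\kappa_Xg_0)^\natural$ and $(\kappa_Xg_1)^\natural$ are Lipschitz homotopic by (\ref{eqn:adjoint.homotopy}).
  Hence so are $g_0$ and $g_1$ [Lemma \ref{lem:singular}].
  This proves injectivity.

  So the counit is a Lipschitz weak equivalence.
  The unit $\eta$ is one because $\kappa_{|C|}|\eta_C|=\id$.
  Realization preserves Lipschitz weak equivalences by definition, and $\sing$ preserves them by naturality of the counit.
  The adjunction therefore descends to the localizations, where its unit and counit are invertible.
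  The description of morphisms follows [Lemma \ref{lem:homs}].
\end{proof}

\begin{thm}\label{thm:uniform}\THMUniform\end{thm}
\begin{proof}
  By Theorem \ref{thm:equivalence} and (\ref{eqn:uniform.homs}), the functor acts on morphisms as the forgetful function $[B,|C|]_L\to[B,|C|]_u$.

  \textit{Bijectivity.}
  Let $B$ be finite or $C$ be finite-dimensional.
  We may take $B$ connected.
  Proposition \ref{prop:approximation}(2) gives surjectivity.
  The cylinder $|B|\times\I$ is bi-Lipschitz equivalent to the realization of the cubical cylinder $B\otimes\square[1]$.
  Apply the same proposition to a uniform homotopy between Lipschitz maps $g_0,g_1$.
  The result is a Lipschitz homotopy whose ends are Lipschitz homotopic to $g_0,g_1$.
  This gives injectivity.

  \textit{Not full.}
  We use the notation of Example \ref{eg:short}.
  Let $B$ have one vertex and one edge for each $N\geqslant2$.
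  Define $f:|B|\to|R|$ on the successive thirds of the $N$th edge as follows: go straight from $o$ to $\ell_N(0)$, traverse the loop $\ell_N$ exactly $N^2$ times, and go straight back.
  Suppressing the winding for all $N>N_0$ gives a Lipschitz map within $1/N_0$ of $f$.
  So $f$ is uniform.
  On the $N$th circle, $S_Nf$ has degree $N^2$.
  If $f$ were homotopic to an $L$-Lipschitz map, that degree would be at most $LN$ for all $N$.
  This is impossible.

  \textit{Not faithful.}
  Let $B$ be the wedge, at $-1$, of the intervals $[-1,N]$ for $N\geqslant2$, divided into unit edges.
  For $t\in\I$, define $g_t:|B|\to|R|$ on the $N$th interval as the straight path from $o$ to $\ell_N(0)$ on $[-1,0]$, and as $x\mapsto\ell_N(tNx)$ on $[0,N]$.
  Each $g_t$ is $1$-Lipschitz.
  As before, $(x,t)\mapsto g_t(x)$ is a uniform limit of Lipschitz maps, so it is a uniform homotopy.
  Suppose $H$ is an $L$-Lipschitz homotopy from $g_0$ to $g_1$.
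  Lift $S_NH$ to a real function on $[0,N]\times\I$.
  It is constant along the bottom, increases by $N^2$ along the top, and changes by at most $LN$ along each side.
  So $N^2\leqslant2LN$ for all $N$, which is impossible.

  \textit{Not essentially surjective.}
  The Hawaiian earring $E$ is a connected, locally connected metric space, so it lies in $\UU$.
  Suppose $|C|\cong E$ in $h_\infty\UU$.
  By (\ref{eqn:uniform.homs}), the isomorphism is represented by a uniform map $f$ inducing bijections on path components and on free homotopy classes of loops.
  In particular, $C$ is connected.

  Let $p_N:E\to\R/\Z$ collapse all circles but the $N$th.
  Choose an integer $a_N\geqslant1$ such that $p_Nf$ sends sets of diameter at most $1/a_N$ to sets of diameter at most $\frac14$.
  By the first part of the proof, each loop in $|C|$ is homotopic to an $L$-Lipschitz loop for some integer $L$.
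  Its degree under $p_Nf$ is then at most $La_N$ in absolute value, for all $N$.
  But $E$ contains a loop winding $Na_N$ times around the $N$th circle for every $N$.
  This is a contradiction.
\end{proof}

\begin{rem}
  Theorem \ref{thm:uniform} contradicts \cite[Corollary 3.29]{KO}.
  The failure of uniform approximation does not depend on the choice made in Remark \ref{rem:definition}.
  A cubical function on a finite subdivision induces a Lipschitz map, and the map $f:|B|\to|R|$ above is not even continuously homotopic to a Lipschitz map.
  So \cite[Lemma 3.22, Theorem 3.26]{KO} also fail as stated.
\end{rem}

\section{Cohomology}\label{sec:cohomology}
Write $\Hb(B;\R)$ for the second cohomology of the bounded real cochains on $B$ that vanish on degenerate cubes.
Let $(-)^\sharp$ be the cocontinuous functor replacing the representable $n$-cube with the cubical nerve of the poset $\{0,1\}^n$.
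Following \cite{KO}, call $B$ \textit{sharp} if $B\to B^\sharp$ has a retraction.

Every cubical set $\sing X$ is sharp.
Indeed, a cube of $(\sing X)^\sharp$ is represented by a $1$-Lipschitz map $\sigma:\I^n\to X$ and a monotone function $\{0,1\}^m\to\{0,1\}^n$.
The simplexwise affine extension $\mu$ of the latter is $1$-Lipschitz, since each of its coordinates is constant or a maximum of minima of coordinates.
The retraction sends the cube to $\sigma\mu$.

The obstruction to representability is a two-dimensional version of Example \ref{eg:short}.
The construction uses the realization of a simplex as a union of cubes, as in \cite{Me}.

\begin{lem}\label{lem:surface}
  Let $\Sigma=\Gamma\backslash\mathbb{H}^2$ be a closed oriented hyperbolic surface.
  There are a connected cubical set $Z$ and a continuous map $b:|Z|\to\Sigma$ such that, for each $\epsilon>0$, some $\epsilon$-Lipschitz map $j:\Sigma\to|Z|$ has $bj$ homotopic to the identity.
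\end{lem}
\begin{proof}
  The group $\Gamma$ has a left-invariant total order \cite[Theorem 1.4]{BRW}.
  Let $Y$ be the set of finitely supported functions $t:\Gamma\to\I$ with maximum $1$.
  For disjoint finite sets $U\neq\varnothing$ and $V$, the functions equal to $1$ on $U$ and to $0$ off $U\cup V$ form a cube, whose coordinates we order as in $\Gamma$.
  These cubes cover $Y$ and are closed under taking faces.
  Left translation permutes them and preserves the order of coordinates.
  Taking the quotient and freely adding degenerate cubes gives a connected cubical set $Z$ with $|Z|=\Gamma\backslash Y$.

  Fix $x_0$ in the hyperboloid model of $\mathbb{H}^2$.
  Send $t\in Y$ to the point of $\mathbb{H}^2$ on the ray through $\sum_\gamma r(t(\gamma))\,\gamma x_0$.
  This map is equivariant.
  It is continuous in the sup metric, because $rt'$ is supported in the support of $t$ whenever $\|t-t'\|\leqslant\frac13$.
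  The metric on $|Z|$ dominates the quotient of the sup metric, so we obtain a continuous map $b$.

  For $\Lambda\geqslant1+\operatorname{diam}\Sigma$, send $x\in\mathbb{H}^2$ to the function
  $$\gamma\mapsto\max\big(0,\min(1,2-d(x,\gamma x_0)/\Lambda)\big).$$
  If $d(x,x')\leqslant1$, the functions attached to $x$ and $x'$ both equal $1$ at some $\gamma$.
  They therefore lie in a common cube, at distance at most $d(x,x')/\Lambda$.
  This equivariant map descends to a $1/\Lambda$-Lipschitz map $j$.
  The composite $bj$ lifts to an equivariant self-map of $\mathbb{H}^2$, so geodesics give a homotopy to the identity.
\end{proof}

\begin{thm}\label{thm:cohomology}\THMCohomology\end{thm}
\begin{proof}
  Suppose there are natural bijections $\Phi:[B,K]_L\to\Hb(B;\R)$ [Lemma \ref{lem:homs}].
  Taking $B$ to be a point shows that $\sing K$ is connected.
  Let $u$ be a bounded cocycle representing $\Phi(\kappa_K)$.

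  Take $\Sigma,Z,b$ from Lemma \ref{lem:surface}.
  Assign to each singular square in $\Sigma$ the signed area of the geodesic quadrilateral on the vertices of a lift to $\mathbb{H}^2$.
  This is the usual bounded area cocycle \cite{Gr}, summed over the two triangles of a square.
  It vanishes on degenerate squares and has absolute value $\operatorname{area}(\Sigma)$ on the fundamental class.
  Let $\alpha\in\Hb(\sing|Z|;\R)$ be its pullback along $b$.

  Cut each triangle of a geodesic triangulation of $\Sigma$ into three squares, directing edges towards barycenters.
  This gives a finite cubical set $Q$, with $M$ squares say, and a Lipschitz homeomorphism $h:|Q|\to\Sigma$.
  The signed sum of the squares is a fundamental cycle $\tau$ in $\sing|Q|$.

  Fix $a\in\R$.
  The counit $\kappa_{|Z|}$ is a Lipschitz homotopy equivalence [Theorem \ref{thm:equivalence}].
  Hence $a\alpha=\Phi(f\kappa_{|Z|})$ for some Lipschitz map $f:|Z|\to K$.
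  Choose $j:|Q|\to|Z|$ with $bj$ homotopic to $h$ and with both $j$ and $fj$ $1$-Lipschitz [Lemma \ref{lem:surface}].
  Then
  $$f\kappa_{|Z|}\circ|\sing j|=fj\kappa_{|Q|}=\kappa_K\circ|\sing(fj)|.$$
  Naturality of $\Phi$ gives $(\sing j)^*(a\alpha)=(\sing(fj))^*[u]$.
  Evaluating on $\tau$ yields
  $$|a|\operatorname{area}(\Sigma)\leqslant M\|u\|_\infty.$$
  The right side is independent of $a$, a contradiction.
  The last statement of the theorem follows by taking $K$ to be a realization [Theorem \ref{thm:equivalence}].
\end{proof}

\section{Conclusion}
Cubical sets model the Lipschitz homotopy theory of all metric spaces.
In infinite dimensions they record the lengths of arbitrarily short loops, which a uniformity forgets.
One could respond by inverting all cubical functions whose realizations are uniform homotopy equivalences.
The Hawaiian earring shows that the induced functor from this localization to $h_\infty\UU$ is still not an equivalence.
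Whether it is full and faithful is not decided here.

\end{document}
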